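\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{A short proof of Mondello's formula\\ for the local Yamabe constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondello computed the Yamabe constant of $\R^m\times C(Z)$ when $Z$ is an Einstein stratified space with cone angles below $2\pi$, or a circle of any length. We give a short proof of this theorem, and of the sharp Sobolev inequalities behind it. The Bochner argument is arranged so that its only cutoff error is linear in the gradient of the solution. Strata of codimension at least three are then handled by Caccioppoli's inequality alone, and no pointwise gradient bound or Hessian estimate is needed. An example shows that the condition on the angles cannot be dropped.
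\end{abstract}

\section{Introduction}

Stratified spaces are compact and connected, have connected links and no stratum of codimension one, and carry an iterated edge metric that is smooth on the regular set \cite{ACM1,ACM2,BKMR}. Curvature conditions refer to the regular set. The link at a point of the codimension two stratum is a circle, whose length is the \emph{cone angle}. We call a stratified space of dimension $d\ge2$ \emph{admissible} if $\Ric\ge d-1$ and all its cone angles are at most $2\pi$. A circle is admissible if its length is at most $2\pi$.

Let $(Z^d,k)$ be a stratified space, and let $m\ge0$ and $n=m+d+1\ge3$. Give $\cC=\R^m\times C(Z)$ the metric $dy^2+d\rho^2+\rho^2k$, and put
\[
2^*=\frac{2n}{n-2},\qquad
\Theta(Z)=\frac{\vol(Z)}{\vol(\Sp^d)},\qquad
S(\cC)=\inf_{u\ne0}\frac{\|\nabla u\|_2^2}{\|u\|_{2^*}^2}.
\]
The infimum is over smooth (equivalently, Lipschitz) functions with compact support in the regular set. If $\Ric_k=(d-1)k$, then $\cC$ is Ricci flat, so $S(\cC)$ \emph{is the Yamabe constant of} $\cC$. The Yamabe constant of the round sphere is $Y_n=c_n\vol(\Sp^n)^{2/n}$, where $c_n=n(n-2)/4$.

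\begin{theorem}\label{main}
\textup{(a)} If $Z$ is admissible, then $S(\cC)=\Theta(Z)^{2/n}\,Y_n$.

\textup{(b)} If $Z$ is a circle of length at least $2\pi$, then $S(\cC)=Y_n$.
\end{theorem}

\begin{corollary}\label{local}
Let $X^n$, $n\ge3$, be a stratified space whose scalar curvature satisfies one of the integrability conditions \textup{iv)\,a), b)} of \cite{ACM1}, for instance $\mathrm{Scal}\in L^q$ with $q>n/2$. If the link $Z_x$ at every singular point $x$ is admissible or a circle, then the local Yamabe constant is
\[
Y_\ell(X)=\min\Big\{1,\ \inf_x\Theta(Z_x)\Big\}^{2/n}\,Y_n .
\]
\end{corollary}

Part (a) follows from the next inequality.

\begin{theorem}\label{sob}
Let $X^n$, $n\ge3$, be admissible, and let $2<p\le2^*$. For all $f\in W^{1,2}(X)$,
\[
\vol(X)^{1-2/p}\,\|f\|_p^2\le\|f\|_2^2+\frac{p-2}{n}\,\|\nabla f\|_2^2 .
\]
\end{theorem}

These results are due to Mondello \cite{M}, who states the first two for Einstein links. The introduction and the last proposition of the arXiv version of \cite{M} do not repeat the condition on the angles, but the proofs there treat only links as in (a) and (b). Section~\ref{example} shows that without this condition both statements are false.

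\paragraph{Known proofs.}
The Euclidean case is due to Aubin and Talenti \cite{A,T}, and the case of smooth $Z$ with $m=0$ to Petean \cite{P}. For Theorem~\ref{sob} on smooth manifolds see \cite{BV,B}.

For (a), Mondello first proves a Lichnerowicz theorem by induction over the tangent spheres. This uses the regularity theorem of \cite{ACM2}, a Moser iteration for $|\nabla u|$, cutoffs with controlled Laplacian, an $L^2$ bound for the Hessian, and a second Moser iteration for $|\nabla u|$. She then repeats the analysis for a nonlinear equation, to justify Bakry's integrations by parts. For (b) she smooths the cone and combines Weil's isoperimetric theorem, Ros's product theorem and Talenti's symmetrization.

A second proof that admissible Einstein metrics minimize the Yamabe functional, in \cite{M2}, assumes that a minimizer exists. Today one can also combine the fact that admissible spaces are RCD spaces \cite{BKMR} with the sharp Sobolev inequalities on such spaces \cite{Pr,NV}. But \cite{BKMR} itself relies on the regularity result of \cite{M}. More direct proofs of the RCD property are known for metrics on manifolds that are singular in codimension at least four \cite{DWWW}, or greater than $3-\frac1{n-1}$ \cite{AS}. They do not cover codimension two.

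\paragraph{What is new.}
The contributions of this paper are the proof and the example. For a subcritical minimizer $u$, one pointwise inequality and one integration by parts reduce Theorem~\ref{sob} to finding cutoffs $\eta_j$ with
\[
\int(1+|\nabla u|)\,|\nabla\eta_j|^2\longrightarrow0 .
\]
Since $|\nabla u|$ enters only to the first power, energy estimates suffice to find them. The only singular model to be analysed is the flat cone $\R^{n-2}\times C(\Sp^1)$. None of the steps listed above for (a) is used, nor is any RCD theory, and the Lichnerowicz theorem becomes a consequence. Part (b) takes one two-dimensional rearrangement and Wirtinger's inequality.

The individual tools have precedents. The computation in Section~\ref{bochner} is a pointwise form of the Obata-type argument of Bidaut-V\'eron and V\'eron \cite{BV}. For related $P$-functions see \cite{W,Cai,CFP}; powers of $P$ are combined with cutoffs in \cite{CFP}. The refined Kato inequality is used in \cite{AS} to lower the power of the gradient near a singular set. The estimate in codimension two is Campanato's freezing of coefficients. Lemma~\ref{iso} adapts Hurwitz's proof of the isoperimetric inequality.

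\paragraph{Background.}
Let $X^n$, $n\ge3$, be a stratified space with metric $g$. Its regular set $M$ is connected. Its singular set is $\Sigma=E\cup\Sigma'$, where $E$ is the stratum of codimension two and the compact set $\Sigma'$ is the union of the others. We write $K_r$ for the $r$-neighbourhood of a set $K$, $W^{1,2}(X)$ for the completion of the Lipschitz functions, and $\Delta=\dv\nabla$. We use three standard facts. None of them involves curvature or the size of the angles.

\begin{itemize}
\item[(F1)] \emph{$\vol(\Sigma'_r)\le Cr^3$.}

Indeed, near a point of $\Sigma'$ the space is bi-Lipschitz to a piece of $\R^{n-d-1}\times C(Z^d)$ with $d\ge2$. By induction on the dimension, the tube there has volume at most $Cr^{d+1}+C\int_r^1(r/t)^3t^d\,dt$. The integral comes from $\Sigma'(Z)$, so it occurs only if $d\ge3$.

\item[(F2)] \emph{For compact $K\subset E$ there are $C,r_0>0$ and $\gamma\in(0,1]$ with the following property. Each $x\in K$ is the centre of a $C$-bi-Lipschitz chart, defined on the Euclidean ball $B_{r_0}\subset\R^{n-2}\times\R^2$, in which}
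\[
|g-g_a|\le Cr^\gamma\ \text{ on }B_r\quad(r\le r_0),\qquad g_a=dy^2+d\rho^2+a^2\rho^2d\theta^2 .
\]
Here $(\rho,\theta)$ are polar coordinates on $\R^2$ and $2\pi a$ is the cone angle at $x$. This is the definition of an iterated edge metric \cite[\S2.1]{ACM2}, with the coefficients frozen at $x$.

\item[(F3)] \emph{$W^{1,2}(X)$ embeds in $L^{2^*}$, and compactly in $L^p$ for $p<2^*$. A weak solution $0\le u\in W^{1,2}(X)$ of $\Delta u=Vu$, with $V\in L^q$ and $q>n/2$, is bounded.}

See \cite[Proposition 2.2, \S1.2 and Proposition 1.8]{ACM1}.
\end{itemize}

\section{Cutoff functions}

\begin{lemma}\label{cut}
Let all cone angles of $X$ be at most $2\pi$. Let $u\in W^{1,2}(X)$ be a bounded weak solution of $-\Delta u=f$, with $f$ bounded. Then there are Lipschitz functions $0\le\eta_j\le1$ with compact support in $M$, equal to $1$ on any given compact subset of $M$ for large $j$, such that
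\[
\int|\nabla\eta_j|^2\,d\mu\to0,\qquad\text{where } d\mu=(1+|\nabla u|)\,dv_g .
\]
\end{lemma}

\begin{proof}
For compact $K$, let $\chi_{K,r}$ equal $1$ on $K_r$, equal $0$ outside $K_{2r}$, and be affine in the distance to $K$ in between. Thus $|\nabla\chi_{K,r}|\le1/r$. We first show that
\begin{equation}\label{tube}
\mu(K_r)\le C_K\,r^2\qquad\text{for small }r,
\end{equation}
both for $K=\Sigma'$ and for every compact $K\subset E$.

\medskip\noindent\emph{Step 1: $K=\Sigma'$.}
Test the equation with $\chi^2u$, where $\chi=\chi_{K,r}$. By (F1),
\[
\int_{K_r}|\nabla u|^2\le4\int u^2|\nabla\chi|^2+2\int\chi^2|uf|\le Cr^{-2}\vol(K_{2r})\le Cr .
\]
By Cauchy--Schwarz, $\int_{K_r}|\nabla u|\le C(r\cdot r^3)^{1/2}=Cr^2$. This gives \eqref{tube}.

\medskip\noindent\emph{Step 2: $K\subset E$.}
Work in the chart (F2) at $x\in K$, and put
\[
e_r(u)=\Big(r^{-n}\int_{B_r}|du|_{g_a}^2\,dv_{g_a}\Big)^{1/2}.
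\]
Write $g_a=dt^2+t^2k_a$, where $t$ is the Euclidean radius and $k_a$ is a metric on $\Sp^{n-1}$. Since $a\le1$, the metric $k_a$ is at most the round one, and its volume form is the constant $a$ times the round one. Its Rayleigh quotients are therefore at least the round ones, and its nonzero eigenvalues satisfy $\lambda_i\ge n-1$. Let $\phi_i$ be corresponding orthonormal eigenfunctions.

Let $h$ be the $g_a$-harmonic function on $B_r$ with $u-h\in W_0^{1,2}(B_r)$. Separation of variables gives $h=\alpha_0+\sum_{i\ge1}\alpha_it^{\nu_i}\phi_i$, where $\nu_i(\nu_i+n-2)=\lambda_i$, so that $\nu_i\ge1$. Hence $e_t(h)^2=\sum_{i\ge1}\alpha_i^2\nu_it^{2\nu_i-2}$ is nondecreasing in $t$. As $h$ minimizes the energy,
\[
e_{r/2}(h)\le e_r(h)\le e_r(u).
\]
Test the equations for $h$ and $u$ with $\varphi=u-h$. By (F2),
\[
\int|d\varphi|_{g_a}^2dv_{g_a}=\int\langle du,d\varphi\rangle_{g_a}dv_{g_a}
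\le\int f\varphi\,dv_g+Cr^\gamma\int|du|_{g_a}|d\varphi|_{g_a}dv_{g_a}.
\]
The Poincar\'e inequality on $B_r$ now gives $e_r(\varphi)\le Cr+Cr^\gamma e_r(u)$. Since $e_{r/2}(u)\le e_{r/2}(h)+2^{n/2}e_r(\varphi)$, we obtain
\[
1+e_{r/2}(u)\le(1+Cr^\gamma)\,\big(1+e_r(u)\big).
\]
The product of the factors $1+Cr^\gamma$ over $r=2^{-i}r_0$ converges. So $e_r(u)\le C$ for all $r\le r_0$, uniformly in $x\in K$. By Cauchy--Schwarz, a ball of small radius $2r$ centred on $K$ has $\mu$-measure at most $Cr^n$. Since $\dim E=n-2$, the set $K_r$ is covered by $Cr^{2-n}$ such balls. This gives \eqref{tube}.

\medskip\noindent\emph{Step 3: the cutoffs.}
Fix a small $\delta>0$. If $K$ satisfies \eqref{tube}, then $\int|\nabla\chi_{K,r}|^2d\mu\le4C_K$ for small $r$. Fix such an $r<\delta$ and put $\chi_K=\frac1J\sum_{i=1}^J\chi_{K,4^{-i}r}$. The summands have gradients with disjoint supports, so
\[
\int|\nabla\chi_K|^2d\mu\le4C_K/J<\delta
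\]
for large $J$. Also $\chi_K=1$ near $K$, and $\chi_K=0$ outside $K_\delta$.

Apply this first to $\Sigma'$, and then to the compact set $K=\Sigma\setminus\operatorname{int}\{\chi_{\Sigma'}=1\}\subset E$. The function $\eta=1-\max(\chi_{\Sigma'},\chi_K)$ vanishes near $\Sigma$, equals $1$ outside $\Sigma_\delta$, and satisfies $\int|\nabla\eta|^2d\mu<2\delta$. Let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{sob}}\label{bochner}

By continuity in $p$, we may assume that $p<2^*$ and $p\ne2+2/n$. By (F3), the quotient $\big(\|\nabla f\|_2^2+\frac n{p-2}\|f\|_2^2\big)/\|f\|_p^2$ has a minimizer $u\ge0$. After multiplication by a constant, it is a weak solution of
\begin{equation}\label{EL}
-\Delta u=\frac n{p-2}\,(u^{p-1}-u).
\end{equation}
We have $u^{p-2}\in L^{q}$ with $q=p/(p-2)>n/2$, so $u$ is bounded by (F3). By interior regularity and the strong maximum principle, $u$ is smooth and positive on $M$. It suffices to prove that $u$ is constant. All computations below take place on $M$.

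\medskip\noindent\emph{A change of variable.}
Put
\[
s=\frac{2(p-1)}{n+2},\qquad b=\frac{ns}2-1\ne0,\qquad\sigma=\frac sb,\qquad v=u^{-b}.
\]
Then $b(1+\sigma)=p-2$ and $(b+1)/b=n\sigma/2$. The condition $p<2^*$ says that $s>b$, so $\sigma(\sigma-1)=s(s-b)/b^2>0$. Equation \eqref{EL} becomes
\begin{equation}\label{H}
H:=\frac{\Delta v}n=\frac\sigma2\,\frac{|\nabla v|^2}v+F(v),\qquad F(t)=\frac{t^{-\sigma}-t}{1+\sigma}.
\end{equation}
Define
\begin{align}
P&=1+\frac12v^{-\sigma}|\nabla v|^2-\int_1^vt^{-\sigma}F(t)\,dt\notag\\
&=1+\frac{b^2}2u^{-(n-1)s}|\nabla u|^2+\frac{b^2}{p-2}\int_1^ut^{-(n-1)s}(t^{p-1}-t)\,dt.\label{P}
\end{align}
The last integral is nonnegative, so $P\ge1+\frac12v^{-\sigma}|\nabla v|^2$. Put
\[
w=\sqrt P,\qquad\omega=v^{-(n-2)\sigma}=u^{(n-2)s},\qquad L=\omega^{-1}\dv(\omega\nabla\,\cdot\,).
\]
As $u$ is bounded above, \eqref{P} gives $P\le Cu^{-(n-1)s}(1+|\nabla u|^2)$. Since $n\ge3$, it follows that
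\begin{equation}\label{weight}
\omega w\le Cu^{(n-3)s/2}(1+|\nabla u|)\le C(1+|\nabla u|).
\end{equation}

\medskip\noindent\emph{The pointwise inequality.}
Let $T=\nabla^2v-Hg$ be the traceless Hessian, and let $W=T(\nabla v)=\frac12\nabla|\nabla v|^2-H\nabla v$. Differentiate $P$ and $H$, using \eqref{H} and $F'(t)+\sigma F(t)/t=-1$:
\[
\nabla P=v^{-\sigma}W,\qquad
\nabla H=\frac\sigma v\,W+\Big(\frac{\sigma(\sigma-1)}2\,\frac{|\nabla v|^2}{v^2}-1\Big)\nabla v .
\]
Bochner's formula reads
\[
\dv W=|T|^2+\Ric(\nabla v,\nabla v)+(n-1)\langle\nabla H,\nabla v\rangle .
\]
Insert the expression for $\nabla H$ and use $\Ric\ge n-1$. This gives
\begin{equation}\label{LP}
v^\sigma LP=\dv W-(n-1)\frac\sigma v\langle W,\nabla v\rangle
\ge|T|^2+\frac{(n-1)\sigma(\sigma-1)}2\,\frac{|\nabla v|^4}{v^2}.
\end{equation}
Since $T$ is symmetric and traceless, $|W|^2\le\frac{n-1}n|T|^2|\nabla v|^2$. Hence
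\[
|\nabla P|^2\le\frac{n-1}n\,\big(v^{-\sigma}|\nabla v|^2\big)\big(v^{-\sigma}|T|^2\big)\le\frac{2(n-1)}n\,P\,LP .
\]
As $P=w^2$ and $LP=2wLw+2|\nabla w|^2$, this says that
\begin{equation}\label{Lw}
\frac{|\nabla w|^2}w\le(n-1)\,Lw .
\end{equation}

\medskip\noindent\emph{Integration.}
Multiply \eqref{Lw} by $\eta_j^2\omega$, with $\eta_j$ from Lemma~\ref{cut}, and integrate by parts:
\[
I_j:=\int\eta_j^2\,\omega\,\frac{|\nabla w|^2}w
\le-2(n-1)\int\eta_j\,\omega\,\langle\nabla\eta_j,\nabla w\rangle
\le2(n-1)\,I_j^{1/2}\Big(\int\omega w\,|\nabla\eta_j|^2\Big)^{1/2}.
\]
By \eqref{weight} and Lemma~\ref{cut}, $I_j\to0$. So $P$ is constant. Since $\sigma(\sigma-1)>0$, \eqref{LP} forces $\nabla v=0$. Thus $u$ is constant.\qed

\begin{remark}
The Lichnerowicz theorem of \cite{M} follows. Take $f=1+\varepsilon\phi$, with $\phi$ Lipschitz of mean zero, and expand to second order to get $\lambda_1(X)\ge n$. For an admissible surface, apply this to $\phi\sin t$ on the spherical suspension. It gives $(1+4\lambda_1)/3\ge3$, that is, $\lambda_1\ge2$.
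\end{remark}

\section{Proof of Theorem \ref{main} and Corollary \ref{local}}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
Let $X^n$ be the unit sphere of the cone $\R\times\cC$, that is, the spherical join of $\Sp^m$ and $Z$. It is a stratified space whose links are $Z$ and the links of $Z$. The cone over it has $\Ric\ge0$, so $X$ has $\Ric\ge n-1$. Thus $X$ is admissible.

Stereographic projection identifies the regular sets of $X$ and $\cC$, with
\[
g_X=U^{4/(n-2)}g_\cC,\qquad U=\Big(\frac2{1+|y|^2+\rho^2}\Big)^{(n-2)/2}.
\]
As $U$ depends only on $(y,\rho)$, the Euclidean computations apply. They give $-\Delta U=c_nU^{2^*-1}$ on $\cC$, and $\vol(X)=\int_\cC U^{2^*}=\Theta(Z)\vol(\Sp^n)$. For Lipschitz $f$ with compact support in the regular set, integration by parts and Theorem~\ref{sob} with $p=2^*$ yield
\[
\frac{\int_\cC|\nabla(Uf)|^2}{\|Uf\|_{L^{2^*}(\cC)}^2}
=\frac{\int_X(|\nabla f|^2+c_nf^2)}{\|f\|_{L^{2^*}(X)}^2}
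\ge c_n\vol(X)^{2/n}=\Theta(Z)^{2/n}Y_n .
\]
Equality is approached by the functions $f=\eta_j$ that Lemma~\ref{cut} provides for $u=0$.
\end{proof}

For (b), let $a\ge1$, and let $N$ be the surface $(0,\infty)\times\R/2\pi a\mathbb Z$ with the metric $d\rho^2+\rho^2d\theta^2$. The regular set of $\cC$ is $\R^{n-2}\times N$.

\begin{lemma}\label{iso}
Every smooth relatively compact open set $D\subset N$ satisfies $4\pi|D|\le|\partial D|^2$.
\end{lemma}

\begin{proof}
By Stokes' theorem, $|D|=\frac12\int_{\partial D}\rho^2d\theta$. It suffices to show that $\frac12\oint\rho^2d\theta\le\ell^2/4\pi$ for each closed curve of length $\ell$. By scaling take $\ell=2\pi$, and parametrize by arclength $t$.

Along the curve, $\theta$ increases by $2\pi aj$ for some integer $j$, and $|2aj-1|\ge1$. The function $\psi=(\theta-t/2)/(2aj-1)$ therefore increases by $\pi$, and $|\psi'|\le|\theta'-\frac12|$. So $z=\rho e^{i\psi}$ satisfies $z(t+2\pi)=-z(t)$. Its Fourier frequencies lie in $\mathbb Z+\frac12$, whence $\int|z'|^2\ge\frac14\int|z|^2$. Using $\rho'^2+\rho^2\theta'^2=1$, we get
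\[
2\pi-\oint\rho^2d\theta
=\int_0^{2\pi}\Big(\rho'^2+\rho^2\big(\theta'-\tfrac12\big)^2-\tfrac14\rho^2\Big)dt
\ge\int_0^{2\pi}\Big(|z'|^2-\tfrac14|z|^2\Big)dt\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
We have $S(\R^n)=Y_n$ \cite{A,T}. The cone $\cC$ contains a Euclidean ball, so $S(\cC)\le Y_n$ by scaling.

For the converse, given $f\in C_c^\infty(N)$, let $f^*$ be the radial nonincreasing function on $\R^2$ with the same distribution as $|f|$. Then
\begin{equation}\label{rearr}
\|f_1^*-f_2^*\|_2\le\|f_1-f_2\|_2,\qquad\|\nabla f^*\|_2\le\|\nabla f\|_2 .
\end{equation}
We recall the classical proofs. The superlevel sets of $f_1^*$ and $f_2^*$ are nested, so the layer-cake formula gives $\int|f_1f_2|\le\int f_1^*f_2^*$. This implies the first inequality.

The second is the P\'olya--Szeg\H{o} inequality. For $0<r<R$, put $A=\{f^*(R)<|f|<f^*(r)\}$ and $G(r)=\int_{\{|f|>f^*(r)\}}|\nabla f|^2$. Then $|A|\le\pi(R^2-r^2)$. By Lemma~\ref{iso}, almost every level set of $|f|$ in $A$ has length at least $2\pi r$. The coarea formula gives
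\[
2\pi r\,\big(f^*(r)-f^*(R)\big)\le\int_A|\nabla f|\le\big(\pi(R^2-r^2)\big)^{1/2}\big(G(R)-G(r)\big)^{1/2}.
\]
The left inequality and the bound on $|A|$ show that $f^*$ is Lipschitz. Letting $R\downarrow r$ gives $2\pi r\,|(f^*)'|^2\le G'$ almost everywhere. Since $G$ is nondecreasing, integration in $r$ proves the claim.

Now take $u\in C_c^\infty(\R^{n-2}\times N)$, and rearrange each slice $u(y,\cdot)$. This gives a compactly supported function $u^*$ on $\R^n$ with the same $L^{2^*}$ norm. The first inequality in \eqref{rearr} controls its difference quotients in $y$, and the second controls its other derivatives. Hence $u^*\in W^{1,2}(\R^n)$ and
\[
\|\nabla u\|_2^2\ge\|\nabla u^*\|_2^2\ge Y_n\|u^*\|_{2^*}^2=Y_n\|u\|_{2^*}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
The scalar curvature term is negligible on small balls, so $Y_\ell(X)=\inf_x\lim_{r\to0}S(B(x,r))$ \cite[\S1.2]{ACM1}. On $B(x,r)$ the metric is within a factor $1+o(1)$ of that of the tangent cone at $x$. By scale invariance, the limit is the constant $S$ of this cone. It equals $Y_n$ at regular points, and Theorem~\ref{main} gives it at singular points.
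\end{proof}

\section{The condition on the angles is needed}\label{example}

Regard the round $\R P^2$ as a stratified space with one marked point $q$, of angle $2\pi$. By Theorem~\ref{main}(a), $S(C(\R P^2))=2^{-2/3}Y_3$. So some function $u$ with compact support in $(0,\infty)\times(\R P^2\setminus\{q\})$ has Sobolev quotient less than $Y_3$.

Slit $\R P^2$ along a geodesic segment through $q$, so short that the cone over it misses the support of $u$. Glue two copies crosswise along the slit. The result is a connected surface $Z$ of curvature $1$ and area $4\pi$, with two cone points of angle $4\pi$. It is Einstein, and $\Theta(Z)=1$. But $u$ is a test function on one sheet of $C(Z)$, so
\[
S(C(Z))<Y_3=\Theta(Z)^{2/3}\,Y_3 .
\]
The Yamabe constant of $C(Z)$ therefore takes neither of the two values in Theorem~\ref{main}.

The spherical suspension of $Z$ has constant curvature, and its links are $Z$ and circles of length $4\pi$. The formula of Corollary~\ref{local} would give $Y_\ell=Y_3$, whereas $Y_\ell\le S(C(Z))<Y_3$.

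\end{document}
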